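# Completing the Isomorphism Dichotomy for Two Forbidden Induced Subgraphs using Modular Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all but six pairs of graphs $(H_1,H_2)$, up to a standard equivalence, isomorphism of $(H_1,H_2)$-free graphs is known to be either solvable in polynomial time or as hard as the general problem. We show that all six remaining cases are solvable in polynomial time, which completes the dichotomy. Our tool is a decomposition into modules relative to a vertex coloring. The coloring is refined by combinatorial and spectral methods, while a group with bounded non-abelian composition factors keeps track of the possible permutations of the colors. We prove that the resulting modules are small unless the graph contains a *flipped tripod*. This gives a polynomial-time isomorphism test for every class that excludes all flipped tripods of some fixed order. Five of the six classes have this property, and the sixth is handled by a variation of the test.

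## 1. Introduction

Graph isomorphism can be decided in quasipolynomial time [Bab16]. For most natural graph classes, more is known: the problem is either solvable in polynomial time or *GI-complete*, that is, as hard as on all graphs. For classes defined by one forbidden induced subgraph $H$, this dichotomy is classical. The problem is solvable in polynomial time if $H$ is an induced subgraph of $P_4$, and GI-complete otherwise [BC79].

Kratsch and Schweitzer [KS17] began the classification for two forbidden induced subgraphs, and Schweitzer [Sch17] reduced it to finitely many cases. Bonamy, Bousquet, Dabrowski, Johnson, Paulusma and Pierron [BBD+21] settled all of these but six. The count is up to complementing both graphs and exchanging the triangle with the paw, two operations that preserve the complexity. To our knowledge the six cases have remained open. We settle all of them.

**Theorem 1.1.** *Isomorphism of $(H_1,H_2)$-free graphs is decidable in polynomial time for each of the pairs*
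$$(K_3,P_7),\qquad (K_3,S_{1,2,3}),\qquad (K_4,S_{1,1,3}),$$
$$(\mathrm{diamond},P_1+P_5),\qquad(\mathrm{diamond},P_1+P_2+P_3),\qquad(\mathrm{gem},P_2+P_3).$$

Together with [BBD+21], this yields the full dichotomy.

**Corollary 1.2.** *For all graphs $H_1,H_2$, isomorphism of $(H_1,H_2)$-free graphs is either decidable in polynomial time or GI-complete.*

Many of the known tractable cases follow from the isomorphism test for graphs of bounded clique-width [GS15]. That test cannot give Theorem 1.1, because already $P_7$-free bipartite graphs have unbounded clique-width [LV08].

Our recursion resembles the Modular Decomposition Theorem of Grußien [Gru19]. That theorem canonizes a graph by treating its modules recursively and then canonizing the quotient, colored with the results. We recurse on modules relative to a vertex coloring. An outside vertex may see different colors of such a module differently. The colors are not canonically ordered, so the recursion must also report which permutations of the colors are realized by isomorphisms. This leads to a general criterion; the terms are defined in Section 2.2.

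**Theorem 1.3 (Tripod Theorem).** *For every $t$, isomorphism of graphs that contain no flipped tripod of order $t$ is decidable in polynomial time.*

Several ingredients come from earlier work.

- Modules relative to a coloring were used for isomorphism testing in [Sch17], and components of flipped graphs in [GN23].
- The group-theoretic routines follow Luks [Luk82], Miller [Mil83], and Schweitzer and Wiebking [SW19]. Letting such a group act on the color classes is an idea from [Neu16, GNW23].
- Small eigenspaces were used for isomorphism testing in [BGM82]. That the absence of small representations forces quasirandomness is an observation of Gowers [Gow08].
- Flipped unions of paths occur in Mählmann's characterization of bounded shrub-depth [Mäh25].
- Our tripods are found by a variant of the path argument of Gyárfás [Gyá87].

### Structure

Section 2 fixes the notation. Section 3 introduces the decomposition and shows that a large module forces a flipped tripod. Section 4 proves the Tripod Theorem and a variation of it. Section 5 applies these results to the six classes, and Section 6 lists open questions.

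## 2. Basic Definitions and Notation

### 2.1. Graphs

Graphs are finite and simple. A graph *contains* $H$ if it has an induced subgraph isomorphic to $H$, and it is *$H$-free* otherwise. Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. We write $+$ for disjoint union, and $P_n$ and $K_n$ for the path and the complete graph on $n$ vertices.

The tree $S_{i,j,l}$ consists of a *center* and three paths, its *legs*, with $i$, $j$ and $l$ vertices. The *diamond* is $K_4$ minus an edge. The *gem* is $P_4$ together with an *apex* adjacent to all four vertices. The *bipartite complement* of a bipartite graph exchanges edges and non-edges between its two sides.

We use the following facts without comment. Both $P_7$ and $S_{1,2,3}$ are isomorphic to their bipartite complements. Both $P_8$ and $S_{1,2,3}$ contain $P_1+P_5$ and $P_1+P_2+P_3$. Further, $P_7$ contains $P_2+P_3$, and $S_{1,2,3}$ contains $S_{1,1,3}$.

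### 2.2. Flips and Tripods

Let $Q$ be a graph. We call its vertices *positions* and its edges *links*. Declare every unordered pair of positions, including pairs of equal positions, to be *near* or *far*. The resulting *$t$-fold flip* of $Q$ has a vertex $a_i$ for each position $A$ and each $i\in\{0,\dots,t-1\}$. Adjacency of distinct vertices $a_i,b_j$ is defined as follows:

- if $i=j$ and $AB$ is a link, they are adjacent exactly if $A$ and $B$ are far;
- otherwise, they are adjacent exactly if $A$ and $B$ are near.

If all pairs are far, we obtain $t$ disjoint copies of $Q$.

Let $S_t:=S_{t,t,t}$. Let $T_t$ consist of three paths with $t$ vertices each, again called legs, whose first vertices form a triangle. The graphs $S_t$ and $T_t$ are the *tripods*. A *flipped tripod of order $t$* is a $t$-fold flip of $S_t$ or $T_t$. A *traversal* of a tripod is the induced path formed by two legs, together with the center in the case of $S_t$.

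### 2.3. Coherent Colorings

Let $G$ be a graph with vertex set $V$. A coloring $\chi$ of $V^2$ is *coherent* if $\chi(x,y)$ determines

- whether $x$ and $y$ are equal and whether they are adjacent,
- the color $\chi(y,x)$, and
- for all colors $i,j$, the number of $z$ with $\chi(x,z)=i$ and $\chi(z,y)=j$.

The Weisfeiler–Leman algorithm refines a vertex coloring to a coherent coloring in at most $|V|^2$ rounds. In each round, the new color of $(x,y)$ consists of its old color and the multiset of all pairs $(\chi(x,z),\chi(z,y))$.

The *cells* of $\chi$ are the color classes of $x\mapsto\chi(x,x)$. A relation or complex matrix on $V$ is *definable* if its entries depend only on $\chi$. We use the following standard facts [CP19]. Definable matrices are closed under products, transposition and entrywise operations. The color of a pair determines the cells of its entries. If $A,B$ are cells, every definable relation $R\subseteq A\times B$ is biregular. Its *density* is $|R|/(|A||B|)$.

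The definable matrices on a cell $A$ form a semisimple algebra $\mathcal A_A$. Thus $\mathbb C^A$ is the orthogonal sum of its *isotypic components*, and the projections onto these lie in $\mathcal A_A$. The constant vectors form one component, which we call *trivial*.

**Observation 2.1.** *If an isotypic component has dimension greater than $m^2$, then it is the sum of more than $m$ copies of a simple $\mathcal A_A$-module.*

*Proof.* Let the simple module have dimension $r$. Taking a fixed column is an injective map on $\mathcal A_A$, since every color of $A\times A$ occurs in that column. Hence the regular module, which contains $r$ copies of the simple module, embeds in $\mathbb C^A$. So the number of copies in $\mathbb C^A$ is at least $r$. ∎

### 2.4. Permutation Groups

Let $\mathcal G_d$ be the class of finite groups whose non-abelian composition factors have order at most $d$. It is closed under subgroups, quotients and extensions. Groups are given by generators, and cosets by a group and a representative. Orbits, minimal block systems, pointwise stabilizers, kernels and preimages are computable in polynomial time [Ser03].

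For a group $\Gamma$ acting on a set, the *transporter* from $X$ to $Y$ is $\{\gamma\in\Gamma\mid X^\gamma=Y\}$. It is empty or a coset. We need three results.

- **(G1)** For every $d$ there is an $\omega$ such that primitive groups of degree $s$ in $\mathcal G_d$ have order at most $s^\omega$ [BCP82].
- **(G2)** For fixed $d$, given $\Gamma\le\mathrm{Sym}(\Omega)$ in $\mathcal G_d$ and two functions $\Omega\to\mathbb N$, their transporter is computable in polynomial time [Luk82, BCP82, BL83].
- **(G3)** By Jordan's theorem, every finite subgroup of $\mathrm{GL}_r(\mathbb C)$ has an abelian normal subgroup whose index is at most a number $J(r)$ depending only on $r$. In particular, the subgroup lies in $\mathcal G_{J(r)}$.

## 3. Modules of Stable Colorings

In this section we define our decomposition and show that it splits every graph without flipped tripods into small pieces.

It suffices to prove the Tripod Theorem for $t\ge 10$. We fix such a $t$ and set
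$$k:=4t,\quad h:=tk,\quad \varepsilon:=\frac1{1000\,tk^2},\quad \alpha:=\frac{(\varepsilon/2)^h}{h},\quad m:=\Bigl\lceil\frac4{\varepsilon\alpha^2}\Bigr\rceil .$$

### 3.1. Stable Colorings

The *type* of a tuple of vertices records the cell of each entry and which entries are equal or adjacent.

**Definition 3.1.** A coherent coloring is *stable* if it has the following properties.

- **(S1)** For each type of $k$-tuples, the number of tuples of this type with first entry $x$ depends only on the cell of $x$.
- **(S2)** For each cell, every non-trivial isotypic component has dimension greater than $m^2$.

The restriction of a stable coloring to a union of cells is stable. For the rest of this section, $G$ is a graph with a stable coloring.

**Lemma 3.2.** *Let $R\subseteq A\times B$ be a definable relation of density $\rho\ge\varepsilon$ between two cells. If $X\subseteq A$ and $Y\subseteq B$ satisfy $|X|\ge\alpha|A|$ and $|Y|\ge\alpha|B|$, then $|R\cap(X\times Y)|\ge\rho|X||Y|/2$.*

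*Proof.* Let $L$ arise from the 0/1-matrix of $R$ by subtracting $\rho$ from every entry. Then $LL^{\mathsf T}\in\mathcal A_A$ is positive semidefinite, annihilates the constant vectors, and has trace at most $\rho|A||B|$. Let $\sigma^2$ be its largest eigenvalue. If $\sigma>0$, this eigenvalue occurs on a non-trivial isotypic component. By (S2) and Observation 2.1, its multiplicity exceeds $m$. Therefore
$$\sigma^2\le\rho|A||B|/m\le\rho^2|X||Y|/4 .$$
The lemma follows, because $|R\cap(X\times Y)|$ differs from $\rho|X||Y|$ by at most $\sigma\sqrt{|X||Y|}$. ∎

Applying the lemma to the equality relation and two disjoint sets shows that every cell is a singleton or has more than $1/\varepsilon$ vertices.

**Corollary 3.3.** *Let $A_1,\dots,A_s$ be cells, not necessarily distinct, with $s\le h$. For $i<j$ let $R_{ij}\subseteq A_i\times A_j$ be definable of density at least $\varepsilon$. Then there are $x_i\in A_i$ with $(x_i,x_j)\in R_{ij}$ for all $i<j$.*

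*Proof.* We choose the vertices in order. Before $x_i$ is chosen, each $j\ge i$ has a set $C_j\subseteq A_j$ of at least $(\varepsilon/2)^{i-1}|A_j|\ge h\alpha|A_j|$ candidates compatible with the earlier choices. For each $j>i$, Lemma 3.2 shows that fewer than $\alpha|A_i|$ vertices of $C_i$ have fewer than $(\varepsilon/2)|C_j|$ $R_{ij}$-neighbors in $C_j$. So some $x_i\in C_i$ preserves the bound for all $j>i$. ∎

### 3.2. The Decomposition

Two cells $A,B$, possibly equal, are *near* if more than half of the pairs of distinct vertices in $A\times B$ are adjacent. Otherwise they are *far*. Let $F$ be the graph obtained from $G$ by complementing the adjacency between all near pairs of cells. It is definable. A vertex that forms a cell by itself is isolated in $F$.

We call the vertex sets of the components of $F$ the *modules* of the coloring. If there is only one cell, they are the components of $G$ or of its complement, as in ordinary modular decomposition.

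**Observation 3.4.** *Vertices in different modules are adjacent in $G$ if and only if their cells are near.*

A module is *large* if it has at least two vertices and contains more than $\varepsilon|A|$ vertices of some cell $A$.

For the rest of this section, **we assume that $G$ contains no $t$-fold flip of $S_t$.**

**Lemma 3.5.** *For all cells $A,B$, the density of $F$ on $A\times B$ is less than $\varepsilon$.*

*Proof.* Otherwise both adjacency and non-adjacency of distinct vertices have density at least $\varepsilon$ on $A\times B$. In particular, neither cell is a singleton. If $A=B$, Corollary 3.3 finds $t$ disjoint copies of $S_t$ as an induced subgraph of $G[A]$.

If $A\ne B$, we place one side of this bipartite forest in $A$ and the other in $B$. Between the sides we prescribe the adjacency of the forest. Inside each side we prescribe the more frequent of the two relations. Corollary 3.3 then yields a $t$-fold flip of $S_t$. ∎

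Let $N[X]$ denote the closed neighborhood of $X$ in $F$. For every cell $A$ that is not a singleton,
$$|N[X]\cap A|\le2\varepsilon|X||A|. \tag{3.1}$$

**Lemma 3.6.** *Let $Q$ be an induced subgraph of $F$ with at most $k$ vertices, none of which forms a cell by itself. Call two vertices of $Q$ near if their cells are near. Then $G$ contains the resulting $t$-fold flip of $Q$, with all copies of a vertex lying in its cell.*

*Proof.* List $Q$ as a $k$-tuple, repeating entries if necessary, and choose a tuple of the same type uniformly at random. By (S1), applied to the permuted types, each entry is uniformly distributed in its cell. By (3.1), the tuple meets $N[X]$ with probability at most $2\varepsilon k|X|$, which is less than 1 if $|X|\le tk$. So we can successively choose $t$ such tuples that are pairwise anticomplete in $F$. Together they induce the flip in $G$. ∎

### 3.3. Large Modules

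Let $M$ be a large module. Paths, neighbors and distances in this subsection refer to $F$. We first show that a few neighborhoods cannot cut $M$ into small pieces.

**Lemma 3.7.** *There is a cell $A\subseteq M$ such that for every $X\subseteq M$ with $|X|\le k$, some component $\beta(X)$ of $F-N[X]$ contains more than half of $A$.*

*Proof.* Let $r$ be the least number such that, for some cell $A$ meeting $M$, the relation
$$R:=\{(u,v)\in A^2\mid \mathrm{dist}(u,v)\le r\}$$
has density greater than $\varepsilon$. Such an $r$ exists because $M$ is large, and $r\ge1$ because no cell meeting $M$ is a singleton.

Choose $(u,v)\in R$ uniformly at random, and then a shortest $u$–$v$ path uniformly at random. Let $w(y)$ be the probability that the path contains $y$, and let $e(x):=\sum_{y\in N[x]}w(y)$.

Let $\Phi_i$ be the definable matrix that counts the shortest paths between pairs at distance $i$. Let $\Psi_i$ be the definable matrix with entry $1/(|R|\Phi_i(u,v))$ at the pairs $(u,v)\in R$ of distance $i$, and $0$ elsewhere. Then $w(y)$ is the diagonal entry at $y$ of $\sum_{i+j\le r}\Phi_j\Psi_{i+j}\Phi_i$. Hence $w$ and $e$ are constant on cells.

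**Claim.** *$e(x)\le10\varepsilon$ for all $x\in M$.*

If $r\le4$, then $\sum_yw(y)\le5$, and the claim follows from (3.1).

Suppose $r\ge5$. By the minimality of $r$, a ball of radius $r-1$ around a vertex of the cell of $x$ covers at most an $\varepsilon$-fraction of that cell. So the cell contains at least $1/\varepsilon$ vertices $x_j$ at pairwise distance at least $r$. A path that meets three of the sets $N[x_j]$ has length at least $2(r-2)>r$. Thus our random path meets at most two of them, and each in at most three vertices. It follows that $e(x)/\varepsilon\le6$. This proves the claim.

Now suppose that no component of $F-N[X]$ contains more than half of $A$. By (3.1), these components together cover at least $9/10$ of $A$. We can therefore group them to obtain $X_1,X_2\subseteq A$, each of size at least $|A|/5$, such that every $X_1$–$X_2$ path meets $N[X]$. By Lemma 3.2, the random path joins $X_1$ to $X_2$ with probability at least $1/50$. By the claim, it meets $N[X]$ with probability at most $10\varepsilon k<1/50$, a contradiction.

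Finally, take $X=\emptyset$. All components of $F$ that meet $A$ do so in sets of equal size. Hence $A\subseteq M$. ∎

Note that $X\subseteq X'$ implies $\beta(X')\subseteq\beta(X)\subseteq M$. If $X\neq\emptyset$, then, since $M$ is connected, some vertex of $N[X]\setminus X$ has a neighbor in $\beta(X)$.

**Lemma 3.8.** *Let $X\subseteq M$ with $|X|\le2t+1$, and let $p_0\notin\beta(X)$ have a neighbor in $\beta(X)$. Then there is an induced path $p_0p_1\dots p_t$ with $p_1,\dots,p_t\in\beta(X)$.*

*Proof.* Suppose $p_i$ lies outside $B_i:=\beta(X\cup\{p_0,\dots,p_{i-1}\})$ and has a neighbor in $B_i$. Then $B_{i+1}$ is a component of $B_i-N[p_i]$ and a proper subset of the connected set $B_i$. So some neighbor $p_{i+1}\in B_i$ of $p_i$ has a neighbor in $B_{i+1}$. As $p_{i+1}\in B_i$, it is not adjacent to $p_0,\dots,p_{i-1}$. ∎

**Theorem 3.9.** *If $M$ is a large module, then $F[M]$ contains $S_t$ or $T_t$. Hence $G[M]$ contains a flipped tripod of order $t$.*

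*Proof.* For a path $P$, let $\partial P$ consist of its first $t$ and its last $t$ vertices. Call $(P,v)$ a *state* if

- $Pv$ is an induced path in $M$,
- $\beta(\partial P)$ is anticomplete to $P$, and
- $v$ has a neighbor in $\beta(\partial P)$.

There is a state in which $P$ is a single vertex. Choose a state with $P$ as long as possible, and let $P':=Pv$ and $X:=\partial P\cup\{v\}$. Then $\beta(X)$ is anticomplete to $P'$. As in Lemma 3.8, some neighbor $v'\in\beta(\partial P)$ of $v$ has a neighbor in $\beta(X)$, and $P'v'$ is an induced path.

We have $\partial P'\subseteq X$. Since $(P',v')$ is not a state, $\beta(\partial P')$ properly contains $\beta(X)$. So some $y\in\beta(\partial P')\setminus\beta(X)$ has a neighbor in $\beta(X)$. This vertex is not on $P'$. It has a neighbor in $X$, but none in $\partial P'$. Lemma 3.8 extends $y$ to an induced path whose other $t$ vertices are anticomplete to $P'$.

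Let $u$ and $u'$ be the first and the last neighbor of $y$ on $P'$. At least $t$ vertices precede $u$, and at least $t$ follow $u'$. If $u=u'$, we obtain $S_t$ with center $u$. If $u$ and $u'$ are adjacent, we obtain $T_t$ with triangle $uu'y$. Otherwise we obtain $S_t$ with center $y$.

The second statement follows from Lemma 3.6, applied to the union of the cells that meet $M$. This union equals $M$, because $M$ contains a whole cell and $F$ is biregular between cells. ∎

## 4. The Tripod Theorem

Let $d:=J(m^2)$. An *instance* consists of a graph $G$, a vertex coloring $c\colon V(G)\to\Omega$, and a group $\Gamma\le\mathrm{Sym}(\Omega)$ in $\mathcal G_d$. An element $\gamma\in\Gamma$ is *admissible* if $G$ has an automorphism $\varphi$ with $c(\varphi(x))=c(x)^\gamma$ for all $x$. Our task is to compute the group of admissible elements.

This task includes comparing two graphs. The group $\Gamma$ acts on isomorphism classes of $\Omega$-colored graphs by renaming colors. To compute the transporter from $G_1$ to $G_2$, we solve the *pair instance* $G_1+G_2$ with colors in $\Omega\times\{1,2\}$ and group $\Gamma\wr\mathrm{Sym}(2)$. The transporter consists of the maps from the first copy of $\Omega$ to the second that are induced by admissible elements exchanging the copies. For $|\Omega|=1$, this decides isomorphism.

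### 4.1. Transporters of Multisets

The next lemma is in the spirit of [Mil83, SW19]. We include a proof for our class of groups.

**Lemma 4.1.** *Let $\Gamma\le\mathrm{Sym}(\Omega)$ be in $\mathcal G_d$ and act on a set of items. Given items $Z_1,\dots,Z_s$ and the transporters between all pairs of them, the transporter between two multisets $X,Y$ of these items is computable in polynomial time.*

*Proof.* We represent $Z_i^\gamma$ by the pair $(i,\gamma)$. The transporter between two such items is a translate of a given one. For $W\subseteq\Omega$ let $\Gamma_W$ be the pointwise stabilizer of $W$. Two items lie in the same $\Gamma_W$-orbit exactly if their transporter has an element fixing $W$ pointwise, and this can be tested in polynomial time.

Let $X/W$ be the multiset of the $\Gamma_W$-orbits of the members of $X$. Call $\gamma$ *$W$-correct* if $(X/W)^\gamma=Y/W^\gamma$. We seek the $\Omega$-correct elements, and these are $W$-correct for every $W$. Either all or no elements of $\Gamma$ are $\emptyset$-correct, and we can test which.

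Suppose we have disjoint sets $W,U\subseteq\Omega$ and a coset $\Delta\gamma$ of $W$-correct elements, where $\Delta$ leaves $W$ and $U$ invariant. The $(W\cup U)$-correct elements of $\Delta\gamma$ form a coset or the empty set. We compute them by Luks's recursion.

1. Let $U=\{u\}$. The group $\Delta$ preserves $X/W=Y^{\gamma^{-1}}/W$. Each member of this multiset splits into at most $|\Gamma_W:\Gamma_{W\cup U}|\le|\Omega|$ orbits of $\Gamma_{W\cup U}$. We list these smaller orbits, and $\Delta$ permutes them. The multisets $X/(W\cup U)$ and $Y^{\gamma^{-1}}/(W\cup U)$ are functions on the list, so (G2) applies.
2. If $\Delta$ is intransitive on $U$, we process its orbits one after the other, adding each to $W$ when it is done.
3. Otherwise we take a minimal block system on $U$, say with $b$ blocks. By (G1), the kernel of the action on the blocks has index at most $b^\omega$. For each coset of the kernel we process the blocks one after the other, and we unite the results.

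The recursion reaches the first case at most $|U|^{\omega+1}$ times. Starting with $W=\emptyset$ and $U=\Omega$ proves the lemma. ∎

*Objects* over $\Omega$ are built from elements of $\Omega$ and integers by forming tuples and multisets.

**Corollary 4.2.** *For groups in $\mathcal G_d$, transporters between objects of bounded nesting depth are computable in polynomial time.*

*Proof.* We use induction on the depth. The entries of a tuple are treated one after the other, each within the coset obtained so far. Multisets are treated by Lemma 4.1. ∎

### 4.2. Proof of the Tripod Theorem

**Sketch of the proof.** We refine the coloring until it is stable, enlarging $\Omega$ and $\Gamma$ so that the answer is preserved. Then we compare the modules recursively and combine the results by Lemma 4.1. By Theorem 3.9 the modules are small, so the recursion takes polynomial time.

**Step 1: Refining the coloring.** We repeat the following pass until it no longer splits a vertex color class.

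- **(a)** Recolor each vertex $x$ by its color together with the multiset of types of $k$-tuples starting with $x$, where types refer to the current colors.
- **(b)** Run the Weisfeiler–Leman algorithm to obtain a coherent coloring $\chi$, and color $x$ by $\chi(x,x)$.
- **(c)** Split the cells that violate (S2), as described in Step 2.

In (a), and in each round of (b), the new colors are objects of bounded depth over the current set $\Omega$. Let $\Omega'$ be the set of objects that occur. We replace $\Gamma$ by the stabilizer of $\Omega'$, which we compute by Corollary 4.2, and let it act on the disjoint union of $\Omega$ and $\Omega'$.

An automorphism that permutes the old colors according to $\gamma$ permutes the new colors according to the induced action of $\gamma$. Conversely, a new color determines the old one, compatibly with the action. So the admissible elements of the new instance restrict exactly to those of the old one.

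**Step 2: Splitting by small isotypic components.** Let $W\le\mathbb C^A$ be a non-trivial isotypic component of dimension at most $m^2$. Let $\Pi$ be the orthogonal projection onto $W$, and let $v_x$ be its column at $x$. Define an equivalence relation $E$ on $A$ by
$$x\,E\,y\iff v_x=v_y .$$
It has at least two classes. The inner product of $v_x$ and $v_y$ is an entry of $\Pi$, so it is determined by $\chi(x,y)$. In particular, $E$ is definable.

All these relations can be computed in polynomial time. Solving linear equations gives a rational basis $z_1,\dots,z_s$ of the center of $\mathcal A_A$, where $s$ is the number of isotypic components. On two given components, $z:=\sum_i\lambda^iz_i$ acts by the same scalar for at most $s$ values of $\lambda$. Hence for some positive integer $\lambda\le s^3+1$, the minimal polynomial of $z$ has degree $s$. The eigenspaces of this $z$ are the isotypic components.

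We factor the characteristic polynomial of $z$ over $\mathbb Q$ [LLL82]. The roots of an irreducible factor $p$ belong to Galois-conjugate components, whose dimension is the multiplicity of $p$. They all define the same relation: $x\,E\,y$ exactly if all vectors of the rational space $\ker p(z)$ agree at $x$ and $y$.

We now add the classes of all these relations, for all cells, to $\Omega$. For classes $q,q'$ of $E$, let $\chi(q,q')$ be the set of colors on $q\times q'$. The set $\chi(q,q)$ consists of all colors of $E$, so it determines $E$. The new group consists of all pairs $(\gamma,\psi)$ such that $\gamma\in\Gamma$ and $\psi$ is a permutation of the new points that maps the classes of each relation onto the classes of one relation and satisfies
$$\chi(q^\psi,q'^\psi)=\chi(q,q')^\gamma .$$

To compute this group, call an $m^2$-tuple $b$ of classes of $E$ a *base* if the map $q\mapsto\chi(b,q):=(\chi(b_i,q))_i$ is injective. Bases exist: any tuple whose vectors span $W$ is one. The *code* of a base $b$ is the set of all triples
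$$\bigl(\chi(b,q),\ \chi(b,q'),\ \chi(q,q')\bigr).$$
Form, for each $E$, the set of codes of its bases, and let $O$ be the set of these sets. An element $\gamma$ extends to a pair $(\gamma,\psi)$ exactly if it stabilizes the object $O$, and matching codes yield a suitable $\psi$. So Corollary 4.2 gives the projection of the new group to $\Gamma$, together with lifts of its generators.

The kernel of this projection is the direct product, over all $E$, of the groups of color-preserving permutations of the classes of $E$. Each factor can be listed by trying all images of a base. It preserves the inner products of the distinct vectors $v_x$, which span $W$, and so it embeds in $\mathrm{GL}(W)$. By (G3), the new group lies in $\mathcal G_d$.

An automorphism that permutes the colors of $\chi$ also permutes the isotypic components, and thus induces a suitable $\psi$. Finally, we recolor each vertex by its color together with the set of classes containing it, as in Step 1. The answer is again preserved.

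**Step 3: Combining the modules.** After the last pass, $\chi$ is stable and its cells are the vertex color classes. If there is a large module, the algorithm *fails*. Otherwise, Observation 3.4 shows that $\gamma$ is admissible if and only if it preserves

- the set of pairs of colors of near cells, and
- the multiset of isomorphism classes of the colored graphs $G[M]$, where $M$ ranges over the modules.

We compute the transporters between all pairs of these colored graphs. This is immediate for modules of different sizes and for single vertices. In all other cases we solve the pair instance recursively. Lemma 4.1 gives the stabilizer of the multiset, and Corollary 4.2 gives the subgroup that also satisfies the first condition.

**Step 4: Running time.** Consider a call on $n$ vertices with $s_j$ modules of size $j$. Recursion occurs only for $2\le j\le\varepsilon n$. By induction, the total number of calls is at most
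$$1+\sum_js_j^2(2j)^3\le1+8\varepsilon n\Bigl(\sum_js_jj\Bigr)^2\le n^3 .$$
The recursion depth is at most $\log_2n$. Each call makes at most $n+1$ passes, adds polynomially many points to $\Omega$, and doubles $\Omega$ for its recursive calls. Hence $|\Omega|$ stays polynomial in the input size, and the algorithm stops in polynomial time on every input.

*Proof of Theorem 1.3.* We run the algorithm on the pair instance of the two input graphs. In every call, each of the two halves is an induced subgraph of an input graph and a union of cells. No edge of $F$ joins the halves. By Theorem 3.9, applied to each half, the algorithm never fails. ∎

### 4.3. A Variation of the Tripod Theorem

Large modules are harmless if fixing a few vertices removes them for good. Let $M$ be a large module of a stable coloring of $G$. A tuple of vertices of $M$ *settles* $M$ if there is no large module in any stable coloring of any $G[Z]$ with $Z\subseteq M$ that has the following properties.

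1. Each new cell is a subset of an old cell.
2. Each vertex of $M\setminus Z$ is adjacent to all or none of the vertices of each new cell.
3. Each entry of the tuple that lies in $Z$ forms a new cell by itself.

**Corollary 4.3.** *Let $\mathcal C$ be closed under induced subgraphs, and fix $t$ and $\ell$. If every large module of every stable coloring of a graph in $\mathcal C$ is settled by an $\ell$-tuple, then isomorphism on $\mathcal C$ is decidable in polynomial time.*

*Proof.* We modify Step 3 for pairs of modules $M,M'$ of which at least one is large. For all $\ell$-tuples $\bar a$ in $M$ and $\bar b$ in $M'$, we mark the entries by their indices and run the unmodified algorithm on the marked pair. Here $\Gamma$ acts trivially on the marks. Every run that does not fail returns a subset of the transporter from $G[M]$ to $G[M']$.

Suppose that $\bar a$ settles $M$; the case of $M'$ is symmetric. Let $\gamma$ be in the transporter, witnessed by an isomorphism $\varphi$. Consider the run for $\bar a$ and $\varphi(\bar a)$, and identify $M'$ with $M$ via $\varphi$. Properties 1–3 are preserved by refinement and, by Observation 3.4, by passing to a module. So they hold for both halves of every call. The run therefore does not fail, and it finds $\gamma$.

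Thus the transporter is the union of polynomially many computed cosets. The remaining recursion is bounded as in Step 4. ∎

## 5. The Six Open Cases

### 5.1. Preliminaries

A position of a flip is *solid* if it is near itself, and *hollow* otherwise. So its copies form a clique or an independent set, respectively. A link is near or far according to its pair of ends. Positions $A,B,C,\dots$ are *consecutive* if they form an induced path in this order.

We write a path by listing its vertices, a tree $S_{i,j,l}$ as (center; leg; leg; leg), and a gem as (apex; path). All displayed subgraphs are induced, as can be read off from the definition in Section 2.2.

**Lemma 5.1.** *Let $A,B,C$ be consecutive hollow positions with $A$ far from $C$. In each of the following cases, the flip contains both $P_7$ and $S_{1,2,3}$.*

1. *$AB$ is near and $BC$ is far.*
2. *Both links are far, and some position $U$ is near $A$ and far from $B$ and $C$.*
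3. *Both links are near, and some position $U$ is near $C$ and far from $A$ and $B$.*

*Proof.* In case 1, take $c_0b_0a_1b_2a_0b_1c_1$ and $(b_0;\,c_0;\,a_1b_2;\,a_2b_1c_1)$. In case 2, take $c_0b_0a_0u_3a_1b_1c_1$ and $(u_3;\,a_2;\,a_1b_1;\,a_0b_0c_0)$. In case 3, the vertices chosen in case 2 induce the bipartite complements of these graphs. ∎

**Lemma 5.2.** *Consider a flip, with at least four copies, of a tripod whose legs have at least four positions. Suppose that all positions are hollow, that no three are pairwise near, and that the ends of any three consecutive positions are far. Then the flip contains both $P_7$ and $S_{1,2,3}$, or the tripod has a triangle and all pairs are far.*

*Proof.* We may assume that no case of Lemma 5.1 occurs. Number the positions of a traversal in order. By case 1, its links are all far or all near.

If they are far, then all pairs are far. Indeed, a near pair $i<j$ of least distance gives case 2 with $A=i$ and $U=j$.

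If they are near, then two positions are near exactly if their distance is odd. To see this, take a counterexample $i<j$ of least distance, so that $j-i\ge3$. If $j-i$ is even, then $i,i+1,j$ are pairwise near. If it is odd, we have case 3 with $A=i$ and $U=j$.

Any two traversals share a leg, so the same alternative holds for all three. If the tripod has a center, one copy of it induces the tripod or its bipartite complement, and both contain $P_7$ and $S_{1,2,3}$. If it has a triangle, the second alternative would make three positions pairwise near. ∎

In the next three subsections we let $t=10$.

### 5.2. Triangle-Free Graphs

**Lemma 5.3.** *Every triangle-free flipped tripod of order $10$ contains $P_7$ and $S_{1,2,3}$.*

*Proof.* All positions are hollow, and no three are pairwise near. Suppose $A,B,C$ are consecutive and $A$ is near $C$. If both links are far, $a_0b_0c_0$ is a triangle. If only $AB$ is near, $a_1b_0c_0$ is a triangle, and the case of $BC$ is symmetric. If both are near, the three positions are pairwise near. So Lemma 5.2 applies. Its second outcome contains a triangle. ∎

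### 5.3. Diamond-Free Graphs

**Lemma 5.4.** *Every diamond-free flipped tripod of order $10$ contains $P_1+P_5$ and $P_1+P_2+P_3$.*

*Proof.* Suppose not. We first examine a solid position $A$.

- It is far from every hollow position $U$, since otherwise $a_0,a_1,u_2,u_3$ induce a diamond.
- Every link $AB$ is far, since otherwise $a_0,b_0,a_1,a_2$ induce a diamond.
- If $A,B,C$ are consecutive, then $A$ is far from $C$. Otherwise $C$ is solid, both links are far, and $a_0,c_0,b_0,a_1$ induce a diamond.

There are no consecutive positions $A,B,C$ with $A$ solid and $B$ hollow, as the following table shows.

| Case | $P_1+P_5$ | $P_1+P_2+P_3$ |
|---|---|---|
| $C$ solid | $b_3,\ a_1a_0b_0c_0c_2$ | $b_4,\ c_2c_3,\ a_1a_0b_0$ |
| $C$ hollow, $BC$ far | $b_2,\ c_0b_0a_0a_1b_1$ | $b_3,\ b_2c_2,\ a_1a_0b_0$ |
| $C$ hollow, $BC$ near | $b_2,\ a_1a_0b_0c_2b_3$ | $b_2,\ a_0a_1,\ b_3c_2b_4$ |

Hence either all positions are hollow, or all positions other than the leaves are solid.

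In the second case, let $B$ be the center or a position of the triangle. Its neighbors can be named $A,C,D$ so that $A,B,C$ are consecutive. By the three facts above, $A,B,C,D$ are pairwise far. Then $d_3,\ a_1a_0b_0c_0c_2$ and $d_4,\ c_2c_3,\ a_1a_0b_0$ are the two graphs.

So all positions are hollow. No position $U$ is near both ends of a link, because two copies of $U$ and an edge between copies of these ends would induce a diamond. Likewise, no three positions are pairwise near.

Suppose $A,B,C,D$ are consecutive and $A$ is near $C$. By the previous paragraph, the links $AB$ and $BC$ are far, and $A$ is far from $D$. Further, $B$ is far from $D$: otherwise $CD$ would be far for the same reason, and $a_0,b_0,c_0,d_0$ would induce a diamond. By Lemma 5.1(1), the link $CD$ is far. But now $b_3,\ d_0c_0a_1c_2d_2$ and $b_2,\ b_1c_1,\ b_0c_0d_0$ are the two graphs.

Thus Lemma 5.2 applies to the tripod with its leaves removed. We obtain $S_{1,2,3}$ or $P_8$, a contradiction. ∎

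### 5.4. Gem-Free Graphs

Here even flipped paths are excluded.

**Lemma 5.5.** *Every $10$-fold flip of $P_{10}$ contains a gem or $P_2+P_3$.*

*Proof.* Suppose not. Positions named in alphabetical order are consecutive. A link is *plain* if it is far with hollow ends or near with solid ends.

**Claim 1.** *No position is near both ends of a link that is not plain. In particular, the ends of a near link are both solid or both hollow.*

It suffices to find a $P_4$ in the copies of the two ends. For a far link $AB$ with $A$ solid, take $b_0a_0a_1b_1$ if $B$ is hollow and $a_2a_0b_0b_1$ if $B$ is solid. For a near link with $B$ hollow, take $a_0b_1a_2b_0$ if $A$ is hollow and $b_0a_1a_0b_1$ if $A$ is solid.

**Claim 2.** *If $AB$ is near with solid ends, then $A$ and $B$ are near the same positions.*

If $U$ is near $B$ only, then $(b_2;\,u_3b_0a_1a_0)$ is a gem.

**Claim 3.** *If $AB$ and $BC$ are far, then $A$ and $C$ are both solid or both hollow. They are far exactly if they are hollow and $B$ is solid.*

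Let $A$ and $C$ be far. If $A$ and $B$ are hollow, then $a_1b_1,\ a_0b_0c_0$ is a $P_2+P_3$. So one of them is solid, and their copies contain a $P_3$. This $P_3$ and two further copies of $C$ show that $C$ is hollow. By symmetry $A$ is hollow, and so $B$ is solid.

Let $A$ and $C$ be near. If $A$ is solid and $C$ is hollow, then $(a_0;\,b_0c_0a_1c_2)$ is a gem. If both are hollow and $B$ is solid, then $b_0b_1,\ a_2c_3a_4$ is a $P_2+P_3$.

**Claim 4.** *If $AB$ is near with hollow ends, then $BC$ is far, $C$ is hollow, and $A$ is near $C$.*

If $BC$ is near, then by Claim 1 the position $C$ is hollow and far from $A$. This gives the $P_2+P_3$ formed by $b_0a_1,\ a_0b_1c_0$. So $BC$ is far. If $A$ is far from $C$, we obtain $P_7$ from Lemma 5.1(1) when $C$ is hollow, and $c_0c_1,\ a_2b_3a_4$ when $C$ is solid. So $A$ is near $C$, and $BC$ is plain by Claim 1.

**Claim 5.** *A link with at least one position before it and at least three after it is far.*

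First let $BC$ be near with hollow ends. By Claim 4, $A$ and $D$ are hollow, $AB$ and $CD$ are far, $A$ is near $C$, and $B$ is near $D$. We find the gem $(c_0;\,a_1b_1d_0b_2)$ if $A$ is far from $D$, and the gem $(a_0;\,c_0d_0b_0d_1)$ otherwise.

Now consider a near link with solid ends. Three successive such links on $A,B,C,D$ make these positions pairwise near by Claim 2, and then $(a_1;\,c_0a_0d_0b_0)$ is a gem. So the given link or the next one is a near link $AB$ with solid ends that is followed by a far link $BC$ and a further position $D$.

By Claim 2, $A$ is far from $C$. The position $C$ is hollow, since otherwise $c_0c_1,\ a_2b_3b_2$ is a $P_2+P_3$. The link $CD$ is far by Claims 1 and 4, as $B$ is solid. By Claims 3 and 2, $D$ is near $B$ and $A$. But then $(d_0;\,c_0b_0a_1a_0)$ is a gem. This proves Claim 5.

Hence there are six consecutive positions all of whose links are far. By Claim 3, one of three cases occurs.

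- *All are hollow.* Then $A$ is near $C$, and $B$ is near $D$. If $A$ is far from $D$, then $b_3d_4,\ a_0c_1a_2$ is a $P_2+P_3$. Otherwise $(d_0;\,b_1a_1c_0a_2)$ is a gem.
- *All are solid.* Then $A$ is near $C$, and $B$ is near $D$. By Claim 1, $A$ is far from $D$. So $(b_0;\,b_1d_0c_0a_0)$ is a gem.
- *They alternate.* Choose $A,C,E$ solid and $B,D$ hollow. Then $C$ is near $A$ and $E$, and $B$ is far from $D$. By Claim 1, $A$ is far from $D$, and $E$ is far from $B$. We find the gem $(c_0;\,b_0a_0e_0d_0)$ if $A$ is near $E$, and the gem $(c_0;\,b_0a_0c_1e_0)$ otherwise. ∎

### 5.5. $(K_4,S_{1,1,3})$-Free Graphs

This class contains the line graphs of subcubic graphs, and thus $t$ disjoint copies of $T_t$ for every $t$. We therefore use Corollary 4.3. Let $t=3000$. All graphs in this subsection are $(K_4,S_{1,1,3})$-free. In particular, all positions of a flip are hollow.

**Observation 5.6.** *Let $a_ib_ic_i$, for $i=0,1,2$, be pairwise anticomplete induced paths. Let $x$ be a further vertex that has the same neighbors on each of them. Then $x$ does not have exactly one neighbor on each path.*

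*Proof.* Up to symmetry, we would obtain $(x;\,a_1;\,a_2;\,a_0b_0c_0)$ or $(b_0;\,a_0;\,c_0;\,xb_1a_1)$. ∎

Thus, in a flip, no position is near exactly one of three consecutive, pairwise far positions.

**Lemma 5.7.** *The following holds in a $t$-fold flip of a path with positions $0,\dots,\ell$.*

1. *If $A,B,C$ are consecutive and one of their links is near, then $A$ is near $C$.*
2. *If $A,B,C,D$ are consecutive and $AB$ is far, then $BC$ is far.*
3. *If the first link is far, then the positions $1,\dots,\ell-2$ are pairwise far.*

*Proof.* (1) Suppose $A$ is far from $C$. If exactly one link is near, Lemma 5.1(1) applies. If both are near, take $(b_1;\,a_0;\,c_0;\,a_2b_0a_1)$.

(2) Suppose $BC$ is near. By (1), $A$ is near $C$, and $B$ is near $D$. If $A$ is near $D$, then $a_0b_0$ and an edge between other copies of $C$ and $D$ form a $K_4$. Otherwise let $\{d,d'\}=\{d_0,d_3\}$, where $d$ is the vertex adjacent to $c_0$. Then we find $(c_0;\,a_1;\,a_2;\,d\,b_0\,d')$.

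(3) By (2), all links except possibly the last are far. Let $O,A,B,C,D$ be consecutive with far links, and suppose $A$ is near $C$.

Then $B$ is far from $D$. Otherwise $a_0,b_0,c_0,d_0$ form a $K_4$ if $A$ is near $D$, and we find $(a_1;\,c_2;\,c_3;\,c_0b_0d_4)$ if it is not. Observation 5.6, applied to $B,C,D$, now shows that $A$ is near $D$. By symmetry, $O$ is far from $B$ and near $C$. Applied to $O,A,B$, the observation shows that $D$ is near $O$. Hence $o_0,a_0,c_1,d_1$ form a $K_4$.

So among $1,\dots,\ell-2$, positions at distance at most two are far. If $i<j$ were a near pair of least distance among them, then $j$ would be near exactly one of $i,i+1,i+2$. ∎

**Corollary 5.8.** *There is no $t$-fold flip of $S_t$. In a $t$-fold flip of $T_t$, all pairs are far once the last two positions of each leg are removed.*

*Proof.* By Lemma 5.7(2), the links that do not contain a leaf are all near or all far. If they are near, then by Lemma 5.7(1) the center, or a position of the triangle, and its three neighbors are pairwise near. This gives a $K_4$. So they are far.

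Apply Lemma 5.7(3) to each traversal without its first position. It shows that all pairs are far in the shortened tripod. If this tripod has a center, it contains $S_{1,1,3}$. ∎

In particular, all results of Section 3 apply to our class. Each step in the proof of Lemma 5.7 involves at most six positions. By Lemma 3.6, that lemma therefore holds for induced paths of $F$ of any length, where "near" and "far" refer to the cells of the vertices.

**Theorem 5.9.** *Every large module $M$ is settled by a tuple of $25$ vertices.*

*Proof.* Call an induced $T_{t-2}$ in $G[M]$ *free* if it is one of three pairwise anticomplete such subgraphs whose corresponding vertices lie in the same cells. By Theorem 3.9 and Corollary 5.8, there is a free tripod $Q_0$. In the following three claims, $Q$ is any free tripod. A *hub* is a cell in $M$ that is near the cell of some vertex of $Q$.

**Claim 1.** *No edge of $G$ has both ends in hubs.*

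Otherwise choose an edge between these two hubs uniformly at random. Its ends are uniformly distributed in their cells. By (3.1), there is such an edge $xx'$ that is anticomplete in $F$ to the three copies of $Q$. Each of $x,x'$ has the same non-empty neighborhood on all three copies.

Let the legs of $Q$ begin with $u_1w_1$, $u_2w_2$ and $u_3w_3$. By Observation 5.6, if $x$ misses two successive vertices of a traversal, then it misses the whole traversal. So if $x$ missed two of the $u_i$, it would miss all of $Q$. Since there is no $K_4$, it misses exactly one, say $u_3$. Applying the observation to $u_3u_iw_i$ shows that $x$ is adjacent to $w_i$ for $i=1,2$.

The same holds for $x'$, possibly with another missed index. Hence $x$ and $x'$ are both adjacent to $u_i$ and $w_i$ for some $i$, and we have a $K_4$. This proves the claim.

It follows that the cells of $Q$ are pairwise far, so $G$ and $F$ agree on $Q$.

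**Claim 2.** *If $v_0\dots v_7$ is an induced path of $F$ with $v_0\in Q$, then the cells of $v_0,\dots,v_4$ are pairwise far.*

Two cells that are joined by an edge of $F$ are also joined by an edge of $G$. By Claim 1, the cells of two successive vertices of the path are therefore not both near the cell of $v_0$. By Lemma 5.7(1), the first link is far. By Lemma 5.7(3), the cells of $v_1,\dots,v_5$ are pairwise far.

Suppose $j\le4$ is least such that the cells of $v_0$ and $v_j$ are near. Then $j\ge2$. Observation 5.6, applied to $v_{j-1},v_j,v_{j+1}$, shows that the cell of $v_{j+1}$ is near that of $v_0$ as well, a contradiction.

**Claim 3.** *No vertex has more than four $F$-neighbors on a leg of $Q$.*

Otherwise some $x\in M$ has three pairwise non-adjacent $F$-neighbors $s_1,s_2,s_3$ in $Q$. Let $X:=\{x,s_1,s_2,s_3\}$. Lemma 3.8 gives an induced path $p_0\dots p_t$ of $F-X$ on which $p_0$, and no other vertex, has an $F$-neighbor in $X$. After renaming the $s_i$, one of the following is an induced path of $F$ for both $i=1$ and $i=2$:
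$$s_i\,p_0\,p_1\cdots,\qquad s_i\,x\,p_0\,p_1\cdots,\qquad s_i\,x\,s_3\,p_0\,p_1\cdots .$$
The first applies if $p_0$ has two neighbors among the $s_i$. Otherwise the second applies if $p_0$ is adjacent to $x$, and the third if it is not. By Claim 2, the first five vertices of these two paths together induce $S_{1,1,3}$ in $G$. This proves the claim.

Let $P$ consist of $25$ successive vertices on a leg of $Q_0$. We show that $P$ settles $M$. Suppose that a stable coloring of some $G[Z]$ has properties 1–3 from Section 4.3 and a large module.

Call a vertex of $M$ *fixed* if it lies outside $Z$ or forms a new cell by itself. All vertices of $P$ are fixed. By Theorem 3.9 and Corollary 5.8, applied to the new coloring, and by property 1, there is a free tripod $Q$ without fixed vertices. Below, $F$ still refers to the old coloring.

By Claim 3, at most $100$ vertices of a leg of $Q$ have an $F$-neighbor in $P$. So this leg contains a path $P'$ with $25$ vertices that is anticomplete to $P$ in $F$. Take a shortest $P$–$P'$ path in $F$. Its first inner vertex has at most four $F$-neighbors on $P$. Hence one of these neighbors is followed on $P$, in one of the two directions, by five non-neighbors. The same holds for the last inner vertex and $P'$.

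We obtain an induced path $v_0\dots v_\ell$ of $F$ whose first six vertices lie in $P$ and whose last six lie in $P'$. Its first link is far. By Lemma 5.7(3), the path $v_1\dots v_{\ell-2}$ is induced in $G$.

Let $v_j$ be the first vertex of this path that is not fixed. It exists because $v_{\ell-2}\in P'$, and $j\ge6$. The new cell of $v_j$ is not a singleton. It is far from itself by Lemma 3.6, since there is no $K_4$. So it contains a vertex $y\ne v_j$ that is not adjacent to $v_j$. No fixed vertex distinguishes $y$ from $v_j$. Hence
$$(v_{j-1};\ v_j;\ y;\ v_{j-2}v_{j-3}v_{j-4})$$
is an $S_{1,1,3}$, a contradiction. ∎

*Proof of Theorem 1.1.* By Lemmas 5.3, 5.4 and 5.5, the five classes other than the $(K_4,S_{1,1,3})$-free graphs contain no flipped tripod of order $10$. So the Tripod Theorem applies to them. The remaining case follows from Theorem 5.9 and Corollary 4.3. ∎

## 6. Conclusion

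We have completed the classification of graph isomorphism for two forbidden induced subgraphs. The Tripod Theorem reduces the design of an isomorphism test to inspecting a finite list of flips, so it may also be useful for classes with more forbidden subgraphs. The exponents in our running times are very large, and we have not tried to reduce them.

Our algorithm tests isomorphism but does not compute a canonical form. It would be interesting to know which of the six classes admit canonization in fixed-point logic with counting, as permutation graphs do [Gru19]. We also leave open whether the Tripod Theorem remains true when the three legs are replaced by any fixed number of legs. Such an extension would include all classes of bounded degree.
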